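\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\hkq}{/\!\!/\!\!/}
\newcommand{\git}{/\!\!/}
\newcommand{\Zss}{Z^{\mathrm{ss}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Failure of Hyperk\"ahler Kirwan Surjectivity]{A Short Proof of the Failure of\\ Hyperk\"ahler Kirwan Surjectivity}
\author{Claude}
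\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(n)$ act on $\M=T^*(SL_n\times\C^n)$, equipped with the product of Kronheimer's metric and a flat metric. McGerty and Nevins proved that for $n\geq 2$ the hyperk\"ahler Kirwan map
\[
H^*_{U(n)}(\M,\Q)\longrightarrow H^*(\M\hkq U(n),\Q)
\]
is not surjective, even on cohomology of pure weight. We give a short proof, which exhibits a class outside the image: that of the locus where the $SL_n$-coordinate is the identity. One transverse intersection of two affine spaces detects it. The required comparison of the hyperk\"ahler and GIT quotients is obtained directly, using cyclic vectors.
\end{abstract}

\maketitle

\section{Introduction}
Let a compact Lie group $K$ act on a complete hyperk\"ahler manifold $\M$ with hyperk\"ahler moment map $(\mu_\C,\mu_\R)$. Fix a central element $c\in\mathfrak{k}^*$, and assume that $K$ acts freely on the level set $\Lambda$, where
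\[
\Lambda=\mu_\C\inv(0)\cap\mu_\R\inv(c),\qquad \M\hkq_c K=\Lambda/K.
\]
Restricting equivariant classes to $\Lambda$ defines the \emph{hyperk\"ahler Kirwan map}
\begin{equation}\label{eq:kirwan}
\kappa: H^*_K(\M,\Q)\longrightarrow H^*_K(\Lambda,\Q)\cong H^*(\M\hkq_c K,\Q).
\end{equation}
This map is onto for toric hyperk\"ahler manifolds \cite{Konno} and quiver varieties \cite{MN-quiver}, while its infinite-dimensional analogue for Higgs bundles of fixed determinant is not \cite{Hitchin, DWWW, CNS}. McGerty and Nevins \cite{MN} found finite-dimensional counterexamples, namely
\[
\M=T^*SL_n\times T^*\C^n,\qquad K=U(n)\subset G=GL_n,
\]
where $G$ acts on $SL_n$ by conjugation and $T^*SL_n$ carries Kronheimer's metric \cite{Kronheimer}. We keep this notation from now on; the level $c$ is then a real number.

The purpose of this paper is to give a short proof of their theorem. As in \cite{MN}, there are two parts. The first makes the quotient an algebraic variety, and so gives its cohomology a mixed Hodge structure.

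\begin{thm}[Theorem \ref{thm:KN}]\label{thm:KN-intro}
Let $c\neq0$, and put $\chi=\det$ if $c>0$ and $\chi=\det\inv$ if $c<0$. Then $K$ acts freely on $\Lambda$, and the inclusion $\Lambda\subset\mu_\C\inv(0)$ induces a biholomorphism
\[
\M\hkq_c K\cong\mu_\C\inv(0)\git_\chi G.
\]
\end{thm}

Statements of this kind go back to Kempf and Ness \cite{KN} and King \cite{King}; for spaces of Nahm data see also \cite{Takayama, NT}. In \cite{MN} the comparison comes from an auxiliary theorem about arbitrary reductive groups, whose proof uses Mostow's decomposition of an orbit, a case analysis of growth along rays, and continuous diagonalization of Hermitian families. It can also be deduced from work of Mayrand \cite[Theorem~1.1, Proposition~1.6]{Mayrand}, who combines a growth estimate with the Heinzner--Loose theory of analytic quotients. We neither use nor reprove these general theorems. We keep only Mayrand's two properties of the K\"ahler potential, which we prove in Lemma \ref{lem:potential}. The rest is replaced by one observation: if $m\in\M$ has a cyclic vector, then $g\in G$ is a polynomial function of $g\cdot m$. This makes the Kempf--Ness function proper on $G$ itself, and it also supplies charts on the quotient.

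The second part proves the main theorem of \cite{MN}, at every nonzero real level.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{MN}}]\label{thm:main}
Let $n\geq2$ and $c\neq0$. Then \eqref{eq:kirwan} is not surjective, and neither is its pure part
\[
\bigoplus_k W_kH^k_{U(n)}(\M,\Q)\longrightarrow\bigoplus_k W_kH^k\big(\M\hkq_c U(n),\Q\big).
\]
In fact $W_{2n-2}H^{2n-2}\big(\M\hkq_c U(n),\Q\big)$ contains an $n$-dimensional space of algebraic classes whose intersection with the image of $\kappa$ has dimension at most one.
\end{thm}

The obstruction is the one used in \cite{MN}, and earlier for Higgs bundles \cite{Hitchin, DWWW, CNS}: the center of $SL_n$ fixes the image of $\kappa$ pointwise. To find classes that it moves, McGerty and Nevins embed the quotient in the Hilbert scheme of $\C^*\times\C$, list the fixed components of a torus action, and apply an equivariant Bia\l ynicki-Birula decomposition compatible with weights. We instead write down two affine spaces in one chart and see that they cross once. Purity is automatic for the resulting cycle class.

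In Hilbert scheme language, which the proof does not need, our two cycles consist of subschemes of a curve and of subschemes supported at a point. Such cycles are familiar from Grojnowski \cite{Grojnowski} and Nakajima \cite[Chapters 7--9]{Nakajima}. They are paired in a similar way in \cite[Lemma 3.5]{Zivanovic} and, to study translations of generalized Kummer varieties, in \cite[Section 4]{Kummer}.

\begin{convention}
Varieties are complex and cohomology has rational coefficients. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|$ for the operator norm. Scalars are identified with scalar matrices.
\end{convention}

\section{The Two Quotients}
\subsection{Group Action and Hyperk\"ahler Structure}
Using the trace form, write the points of $\M$ as
\[
m=(X,Y,v,w)\in SL_n\times\mathfrak{sl}_n\times\C^n\times(\C^n)^*,
\]
so that $g\cdot m=(gXg\inv,gYg\inv,gv,wg\inv)$ for $g\in G$.

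We recall the definition of the metric from \cite[Section 2]{Kronheimer}. Consider $C^1$ maps $\alpha,\beta:[0,1]\to\mathfrak{sl}_n$, and put $h=\alpha+\alpha^*$. Nahm's equations are
\begin{equation}\label{eq:nahm}
\dot\beta+[\alpha,\beta]=0,\qquad \dot h+[\alpha,\alpha^*]+[\beta,\beta^*]=0.
\end{equation}
A gauge transformation $g(t)$ sends $(\alpha,\beta)$ to $(g\alpha g\inv-\dot gg\inv,\,g\beta g\inv)$. The first equation says that
\begin{equation}\label{eq:transport}
\alpha=-\dot uu\inv,\qquad \beta=uYu\inv
\end{equation}
for a unique $Y\in\mathfrak{sl}_n$ and a unique path $u:[0,1]\to SL_n$ with $u(0)=1$. Set $X=u(1)$.

Divide the space of solutions of \eqref{eq:nahm} by the $SU(n)$-valued gauge transformations that equal $1$ at both endpoints. Kronheimer proves that the result is a manifold, with charts given by slices, and that its $L^2$ metric is complete and hyperk\"ahler. He also proves that $(\alpha,\beta)\mapsto(X,Y)$ identifies it equivariantly with the holomorphic symplectic manifold $T^*SL_n$.

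Give $\M$ the product of this metric and the Euclidean metric on $T^*\C^n$, and identify $\mathfrak{k}^*$ with the Hermitian matrices. By Dancer and Swann \cite{DS} (see also \cite[Proposition 1.7]{Mayrand}), the moment map on $T^*SL_n$ is given by the boundary values of the Nahm data. Thus
\[
\mu_\C=XYX\inv-Y+vw,\qquad \mu_\R=h(0)-h(1)+vv^*-w^*w.
\]
For Hermitian $A$, let $\widetilde A$ be the vector field of the flow $m\mapsto e^{sA}\cdot m$. The defining equation of the real moment map reads
\begin{equation}\label{eq:grad}
\grad\tr(A\mu_\R)=2\widetilde A.
\end{equation}
Other normalizations of the metric or of $\mu_\R$ only multiply the level $c$ by a nonzero constant.

\begin{remark}\label{rem:sign}
The map $(\alpha,\beta,v,w)\mapsto(-\alpha\T,-\beta\T,w\T,-v\T)$ induces the algebraic isometry $(X,Y,v,w)\mapsto\big((X\T)\inv,-Y\T,w\T,-v\T\big)$ of $\M$. It intertwines $g$ with $(g\T)\inv$ and replaces each moment map by its negative transpose. It therefore exchanges $(c,\det)$ with $(-c,\det\inv)$, and \emph{we assume from now on that $c>0$}.
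\end{remark}

\subsection{The Potential}
Define a smooth function $f:\M\to[0,\infty)$ by
\[
f(m)=\int_0^1\Big(\tfrac12|h|^2+|\beta|^2\Big)\,dt+|v|^2+|w|^2.
\]
The integral goes back to Donaldson \cite{Donaldson}; up to scale, it is the K\"ahler potential used in \cite{Mayrand, MN}. We need two facts about $f$, both due in substance to Mayrand \cite[Propositions 1.6 and 1.8]{Mayrand}.

\begin{lemma}\label{lem:potential}
Let $m=(X,Y,v,w)\in\M$.
\begin{enumerate}
\item Each of $\|X\|$, $\|Y\|$, $|v|$ is at most $e^{3\sqrt{f(m)}}$.
\item For Hermitian $A$, we have $\frac{d}{ds}\big|_{s=0}f(e^{sA}\cdot m)=2\tr\big(A\mu_\R(m)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $r=\sqrt{f(m)}$. For $0\neq x\in\C^n$ we have $\frac{d}{dt}|ux|^2=-\langle hux,ux\rangle$, so $\big|\frac{d}{dt}\log|ux|\big|\leq\frac12|h|$. By Cauchy--Schwarz, $\frac12\int_0^1|h|\leq r$. Hence $\|u(t)^{\pm1}\|\leq e^r$ for all $t$, and in particular $\|X\|\leq e^r$. At some $t$ we have $|\beta(t)|\leq r$, so $\|Y\|\leq re^{2r}$ by \eqref{eq:transport}. Finally, $|v|\leq r\leq e^r$.

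(2) For small $s$, represent $e^{sA}\cdot(X,Y)$ by a smooth family of solutions $(\alpha_s,\beta_s)$, with associated paths $u_s$. By \eqref{eq:transport}, $(\alpha_s,\beta_s)$ is the transform of $(\alpha,\beta)=(\alpha_0,\beta_0)$ by $u_se^{sA}u_0\inv$, which equals $e^{sA}$ at both endpoints. Writing $\delta=\frac{d}{ds}\big|_{s=0}$, we get
\[
\delta\alpha=[a,\alpha]-\dot a,\qquad\delta\beta=[a,\beta]
\]
for a path $a(t)$ with $a(0)=a(1)=A$. Unitary gauge transformations preserve the integrand of $f$, so in computing its variation we may replace $a$ by its Hermitian part. Then $\delta h=[a,\alpha-\alpha^*]-2\dot a$, and \eqref{eq:nahm} gives
\[
\delta\Big(\tfrac12|h|^2+|\beta|^2\Big)=2\tr\big(a[\alpha,\alpha^*]+a[\beta,\beta^*]-\dot ah\big)=-2\frac{d}{dt}\tr(ah).
\]
Integrate, and add $\delta(|v|^2+|w|^2)=2\tr\big(A(vv^*-w^*w)\big)$.
\end{proof}

\subsection{Cyclic Vectors and the GIT Quotient}
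Call $m=(X,Y,v,w)$ \emph{cyclic} if the vectors $p(X,Y)v$ span $\C^n$, where $p$ runs over all words in two letters, including the empty word. Any $n$ words $p_1,\dots,p_n$ define a matrix-valued polynomial
\[
B(m)=\big(\,p_1(X,Y)v\,\big|\cdots\big|\,p_n(X,Y)v\,\big),\qquad\text{with}\qquad B(g\cdot m)=gB(m).
\]
A point $m$ is cyclic exactly when some such $B(m)$ is invertible.

\begin{lemma}\label{lem:limit}
If $m$ is not cyclic, there is a Hermitian matrix $A$ with $\tr A>0$ such that $e^{sA}\cdot m$ converges in $\M$ as $s\to+\infty$.
\end{lemma}
\begin{proof}
Let $S\neq\C^n$ be the span of the vectors $p(X,Y)v$, and let $A$ be the orthogonal projection onto $S^\perp$. Both $X$ and $Y$ preserve $S$, and $v\in S$. So $e^{sA}$ multiplies $w|_{S^\perp}$ and the blocks $S^\perp\to S$ of $X$ and $Y$ by $e^{-s}$, and changes nothing else.
\end{proof}

Let $Z=\mu_\C\inv(0)$, and let $R_k$ be the space of $\phi\in\C[Z]$ with $\phi(g\cdot m)=(\det g)^k\phi(m)$. The GIT quotient is
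\[
N=Z\git_{\det}G=\Proj\bigoplus_{k\geq0}R_k.
\]
By construction \cite[Section 2]{King}, $N$ is projective over $\Spec\C[Z]^G$. It is glued from the affine quotients of the sets $\{\phi\neq0\}\subset Z$, for $\phi\in R_k$ with $k>0$. The union of these sets is the semistable locus $\Zss$, and $\Zss\to N$ is onto.

\begin{prop}\label{prop:charts}
The semistable points of $Z$ are its cyclic points. The map $\Zss\to N$ is a principal $G$-bundle, and it identifies the varieties
\[
N_B=\{m\in Z: B(m)=1\}
\]
with open subsets that cover $N$. The variety $N$ is smooth of pure dimension $2n-2$.
\end{prop}
\begin{proof}
Cyclic points are semistable because $\det B\in R_1$. If $m$ is not cyclic and $\phi\in R_k$ with $k>0$, then $\phi(e^{sA}\cdot m)=e^{ks\tr A}\phi(m)$ converges for the matrix $A$ of Lemma \ref{lem:limit}, so $\phi(m)=0$.

The action map $G\times N_B\to Z\cap\{\det B\neq0\}$ has inverse $m\mapsto\big(B(m),B(m)\inv\cdot m\big)$. This proves the second assertion. A moment map is a submersion wherever the action is free, so $\Zss$ is smooth of codimension $n^2$ in $\M$. Hence $N$ is smooth of dimension $\dim\M-2n^2=2n-2$.
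\end{proof}

\subsection{Comparison of the Quotients}
The following theorem is proved in Section \ref{sec:KN}. With Remark \ref{rem:sign}, it gives Theorem \ref{thm:KN-intro}.

\begin{thm}\label{thm:KN}
The level set $\Lambda$ is contained in $\Zss$, so $K$ acts freely on it. The induced map $\Lambda/K\to N$ is a biholomorphism.
\end{thm}

Since $G/K$ is contractible, the theorem yields a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
H^*_G(\M) @>{\cong}>> H^*_K(\M)\\
@VVV @VV{\kappa}V\\
H^*_G(\Zss)=H^*(N) @>{\cong}>> H^*(\M\hkq_c K).
\end{CD}
\end{equation}
As in \cite{MN}, the mixed Hodge structures in Theorem \ref{thm:main} are those of the left column.

\section{Proof of Theorem \ref{thm:KN}}\label{sec:KN}
For $m\in Z$, consider the Kempf--Ness function
\[
\Phi_m:G\to\R,\qquad\Phi_m(g)=f(g\cdot m)-2c\log|\det g|.
\]
Let $A$ be Hermitian and put $m_s=e^{sA}g\cdot m$. Lemma \ref{lem:potential}(2) and \eqref{eq:grad} give
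\begin{equation}\label{eq:derivatives}
\frac{d}{ds}\Phi_m(e^{sA}g)=2\tr\big(A(\mu_\R(m_s)-c)\big),\qquad
\frac{d^2}{ds^2}\Phi_m(e^{sA}g)=4\big|\widetilde A(m_s)\big|^2.
\end{equation}

\medskip\noindent
\emph{Step 1. Points of $\Lambda$ are cyclic.}
Let $m\in\Lambda$. For every Hermitian $A$, the function $s\mapsto\Phi_m(e^{sA})$ is convex and stationary at $0$, hence bounded below. If $m$ were not cyclic, it would tend to $-\infty$ for the matrix $A$ of Lemma \ref{lem:limit}.

\medskip\noindent
\emph{Step 2. Every $G$-orbit in $\Zss$ meets $\Lambda$.}
By Proposition \ref{prop:charts}, the orbit contains a point $m$ with $B(m)=1$ for some $B$. Then
\[
g=B(g\cdot m)\qquad\text{for all }g\in G.
\]
As $B$ is a polynomial in $X$, $Y$ and $v$, Lemma \ref{lem:potential}(1) gives a constant $C$ such that
\begin{equation}\label{eq:bound}
\log\|g\|\leq C\big(1+\sqrt{f(g\cdot m)}\,\big)\qquad\text{for all }g\in G.
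\end{equation}
On the closed set $\{g\in G:\Phi_m(g)\leq\Phi_m(1)\}$ we therefore have
\[
0\leq f(g\cdot m)\leq f(m)+2c\log|\det g|\leq f(m)+2cnC\big(1+\sqrt{f(g\cdot m)}\,\big).
\]
So on this set $|\det g|$ is bounded away from zero and $f(g\cdot m)$ is bounded. By \eqref{eq:bound}, $\|g\|$ is bounded too, and the set is compact. Thus $\Phi_m$ attains its minimum at some $g$, and $g\cdot m\in\Lambda$ by \eqref{eq:derivatives}.

\medskip\noindent
\emph{Step 3. A $G$-orbit meets $\Lambda$ in at most one $K$-orbit.}
Suppose that $m$ and $g\cdot m$ lie in $\Lambda$. Write $g=ke^A$ with $k\in K$ and $A$ Hermitian, so that $e^A\cdot m\in\Lambda$. The convex function $s\mapsto\Phi_m(e^{sA})$ is stationary at $0$ and at $1$, so it is constant between them. By \eqref{eq:derivatives}, $\widetilde A(m)=0$, and hence $g\cdot m=k\cdot m$.

\medskip
These steps show that $\Lambda\subset\Zss$ and that $\Lambda/K\to N$ is a bijection. In the hyperk\"ahler quotient construction \cite[Section 3]{HKLR}, the tangent space of $\Lambda/K$ at $[m]$, with its complex structure, is the orthogonal complement of $T_m(G\cdot m)$ in $T_mZ$. The differential of our map is the projection of this complement to $T_mZ/T_m(G\cdot m)=T_{[m]}N$, which is a complex-linear isomorphism. So the bijection is biholomorphic.\hfill\qedsymbol

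\section{Two Transverse Subvarieties}\label{sec:main}
We now prove Theorem \ref{thm:main}. The center $\Gamma=\{\zeta\in\C:\zeta^n=1\}$ of $SL_n$ acts on $\M$ by
\[
(X,Y,v,w)\longmapsto(\zeta X,Y,v,w).
\]
This action commutes with that of $G$ and preserves $\Zss$. So $\Gamma$ acts on $N$, and the left arrow of \eqref{eq:square}, which we identify with $\kappa$, is $\Gamma$-equivariant.

\begin{lemma}\label{lem:invariant}
The group $\Gamma$ acts trivially on $H^*_G(\M)$, and hence on the image of $\kappa$.
\end{lemma}
\begin{proof}
Left multiplication of $X$ by a path from $1$ to $\zeta$ in $SL_n$ shows that $\zeta$ acts trivially on $H^*(\M)$. It then acts trivially on the $E_2$ page $H^*(BG)\otimes H^*(\M)$ of the spectral sequence of the Borel construction, and so unipotently on each $H^k_G(\M)$. A unipotent operator of finite order over $\Q$ is the identity.
\end{proof}

Let $U\subset N$ be the chart $N_B$ for $B(m)=(\,v\,|\,Yv\,|\cdots|\,Y^{n-1}v\,)$. It consists of the points of $Z$ at which $v=e_1$ and $Y$ is a \emph{companion matrix}, meaning that $Ye_k=e_{k+1}$ for $k<n$. Let $J$ be the companion matrix with $Je_n=0$. Then $U$ contains the two closed subvarieties
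\begin{align*}
L&=\big\{(1,\,Y,\,e_1,\,0): Y\text{ a companion matrix},\ \tr Y=0\big\},\\
P^\circ&=\big\{(1+a_1J+\dots+a_{n-1}J^{n-1},\,J,\,e_1,\,0): a_1,\dots,a_{n-1}\in\C\big\},
\end{align*}
each an affine space of dimension $n-1$. Let $P$ be the closure of $P^\circ$ in $N$.

\begin{prop}\label{prop:cycles}
\mbox{}
\begin{enumerate}
\item $L$ is closed in $N$, and $P$ is projective.
\item $L$ meets $P$ in exactly one point. There $P$ is smooth and transverse to $L$.
\item $L$ does not meet $\zeta P$ for $\zeta\in\Gamma\smallsetminus\{1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) At a point of $\Zss$ with $X=1$, the vector $v$ is cyclic for $Y$ alone, and the equation $\mu_\C=vw=0$ forces $w=0$. So $L$ is the whole closed locus $\{X=1\}\subset N$.

The matrix $\diag(z,z^2,\dots,z^n)$ sends $J$ to $zJ$ and $e_1$ to $ze_1$. As $z\to0$, it therefore moves every point of $P^\circ$ to the same limit $(1,0,0,0)\in Z$. Hence all functions in $\C[Z]^G$ are constant on $P^\circ$, and $P$ is closed in a fiber of the projective morphism $N\to\Spec\C[Z]^G$.

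(2) Since $L\subset U$ and $P\cap U=P^\circ$, the only common point is $(1,J,e_1,0)$. Only $Y$ varies along $L$, and only $X$ varies along $P^\circ$. Their tangent spaces thus meet in zero, and their dimensions add up to $\dim N$.

(3) The function $\tr X$ equals $n$ on $L$ and $n\zeta$ on $\zeta P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The closed subvariety $L$ has a cycle class $[L]\in H^{2n-2}(N)$. It is the restriction of the class of the closure of $L$ in a smooth compactification $\overline N$ of $N$. Since $W_kH^k(N)$ is the image of $H^k(\overline N)$ \cite[Corollaire 3.2.17]{Deligne}, the class $[L]$ lies in $W_{2n-2}H^{2n-2}(N)$.

By Proposition \ref{prop:cycles}, $[L]$ takes the value $1$ on the compact cycle $P$ and the value $0$ on $\zeta P$ for $\zeta\neq1$. As $n\geq2$, it is not $\Gamma$-invariant. By Lemma \ref{lem:invariant} it is not in the image of $\kappa$, so neither $\kappa$ nor its pure part is surjective.

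By translation, for $\eta,\zeta\in\Gamma$ the value of $[\eta L]$ on $\zeta P$ is $1$ if $\eta=\zeta$ and $0$ otherwise. The $n$ pure classes $[\eta L]$ are thus linearly independent, and $\Gamma$ permutes them transitively. The only invariant classes in their span are the multiples of their sum, which proves the last assertion.
\end{proof}

\end{document}
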